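\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{kneser}{Kneser's theorem}
\newtheorem*{vosper}{Vosper's theorem}

\title[Short proofs for large sum-free sets]{Short proofs of Versteegen's theorems on large sum-free sets in $\F_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\equiv 2\pmod 3$ be prime. Versteegen proved that a sum-free subset of $\F_p^n$ with at least $p^n/3-p^{n-1}/6+p^{n-2}$ elements lies in $(p+1)/3$ parallel hyperplanes, and that for $p=5$ more than $6\cdot 5^{n-2}$ elements suffice. We give short proofs of both results. For $p\ge 11$ the proof takes one page and uses neither induction nor a case analysis. For $p=5$ we show that the set may be assumed to be symmetric, after which only two short cases remain.
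\end{abstract}

\maketitle

\section{Introduction}

A subset $A$ of an abelian group is \emph{sum-free} if it is disjoint from $A+A$, or equivalently from $A-A$. Let $p=3m-1$ be a prime, let $n\ge1$, and put
\[
G=\F_p^n,\qquad I=\{m,m+1,\dots,2m-1\}\subseteq\F_p .
\]
Then $I=-I$ and $I+I=\F_p\setminus I$. For $J\subseteq\F_p$ and $u\in G$ write $Ju=\{ju:j\in J\}$. The largest sum-free subsets of $G$ are the sets $Iu+V$, where $V$ is a subspace of codimension $1$ and $u\notin V$. A subset of such a set is called \emph{normal}. For $p=5$ we have $I=\{\pm2\}$, so a nonempty set is normal exactly when some linear form takes only the values $\pm1$ on it.

We prove the two main results of Versteegen \cite[Theorems 1.4 and 1.6]{V}.

\begin{theorem}\label{thm:p}
If $A\subseteq\F_p^n$ is sum-free and $|A|\ge\bigl(m-\frac12+\frac1p\bigr)p^{n-1}$, then $A$ is normal.
\end{theorem}

\begin{theorem}\label{thm:5}
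If $A\subseteq\F_5^n$ is sum-free and $|A|>\frac6{25}\cdot5^{n}$, then $A$ is normal.
\end{theorem}

\subsection*{Previous work}
Green and Ruzsa \cite[Lemma 5.6]{GR} proved normality for sum-free sets of density greater than $\frac13+\frac1{3(p+1)}$. For $p=5$, Lev \cite{L} proved it for density greater than $\frac3{10}$. After \cite{V}, Reiher and Zotova found the optimal conditions, namely $|A|>(m-1)p^{n-1}$ for $p\ge11$ \cite{RZ1}, and $|A|>28\cdot5^{n-3}$ for $p=5$ and $n\ge3$ \cite{RZ2}. They also classified the extremal sets. Their theorems are stronger than Theorems \ref{thm:p} and \ref{thm:5}, and we do not reprove them.

\subsection*{What is new}
The contribution of this note is a simpler proof of each of the two theorems, with exactly the thresholds of \cite{V}.

Versteegen proves Theorem \ref{thm:p} by induction on $n$. He constructs a candidate hyperplane by separate arguments for $n=2$ and $n\ge3$, and then aligns $A$ with it by a further argument based on Kneser's theorem. The proof in \cite{RZ1} combines Fourier analysis with systems of Kneser inequalities for the slices of $A$, and treats $p=11$ separately. We replace all this by one observation: \emph{if $A$ contains both $Iu$ and $x+Iu$, then $A+x$ nearly coincides with $A$.} This forces all such $x$ into the kernel of one character, and that kernel is the required hyperplane. The choice of $u$ and the count in Step 1 below are taken from \cite{V}. The existence of a large Fourier coefficient is standard; see \cite{GR,L}.

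The known proofs of Theorem \ref{thm:5} \cite{V,RZ2} rest on a structure lemma for five-element sum-free subsets of $\F_5^2$ and on a long case analysis of a $5\times5$ table of densities. Our new step is Lemma \ref{lem:sym}: \emph{above density $6/25$, the set $A\cup(-A)$ is again sum-free.} We keep Versteegen's induction, his table, and his way of sorting its rows by their supports. By symmetry, however, only two rows are now unknown, and a few lines dispose of them. The rounded Kneser inequality (R1) below appears in this form in \cite{RZ2}.

\subsection*{Tools}
We quote only two classical results, both of which are also used in \cite{V} and \cite{RZ1}. Each is applied once. For proofs see \cite[Chapter 5]{TV}.

\begin{vosper}
If $B\subseteq\F_p$, $|B|\ge2$ and $|B+B|\le\min\{2|B|-1,\,p-2\}$, then $B$ is an arithmetic progression.
\end{vosper}

\begin{kneser}
If $X,Y$ are nonempty subsets of a finite abelian group and $K=\{g:g+X+Y=X+Y\}$, then $|X+Y|\ge|X+K|+|Y+K|-|K|$.
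\end{kneser}

\section{Proof of Theorem \ref{thm:p}}

For $p=5$ the statement is contained in Theorem \ref{thm:5}. For $p=2$ we have $|A|\ge|G|/2$, so $a+A$ equals $V:=G\setminus A$ for every $a\in A$. Then $V+V=A+A=V$, so $V$ is a hyperplane with complement $A$. Now let $p\ge11$ and put $N=p^{n-1}$.

\subsection*{Step 1: $A$ contains many translates of an interval}
As $0\notin A$, some one-dimensional subspace $L$ contains at least
\[
\frac{p-1}{p^n-1}\,|A|>\Bigl(1-\frac1p\Bigr)\Bigl(m-\frac12\Bigr)>m-1
\]
elements of $A$. Let $B$ consist of $m$ of them. Then $|B+B|\le p-m=2m-1$, so by Vosper's theorem $B$ is an arithmetic progression, say with difference $u$. Since $B$ is disjoint from $B-B=L\setminus Iu$, we get $Iu=B\subseteq A$.

A nonempty set $Y\subseteq\F_p$ with no difference in $I$ lies in a translate of $I$. Indeed, translate it so that $0\in Y$. Then $Y$ is represented by integers in $[-(m-1),m-1]$. The largest and the smallest of these differ by at most $2m-2$, and hence by at most $m-1$. Consequently:
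\begin{itemize}
\item[$(*)$] a subset of $G$ with no difference in $Iu$ meets each of the $N$ cosets of $L$ in a subset of a translate of $Iu$. In particular, it has at most $mN$ elements.
\end{itemize}
This applies to $A$, because $Iu\subseteq A$. So each coset of $L$ contains at most $m$ elements of $A$, and if it contains exactly $m$, then it meets
\[
T=\{x\in G:\ x+Iu\subseteq A\}.
\]
Therefore $|T|\ge|A|-(m-1)N>N/2$.

\subsection*{Step 2: the elements of $T$ are almost periods of $A$}
Let $x\in T$. If $a,a'\in A$ and $a-(a'+x)\in Iu$, then $a-a'\in x+Iu\subseteq A$, which is impossible. As $I=-I$, it follows that $A\cup(A+x)$ has no difference in $Iu$. By $(*)$ it has at most $mN$ elements, so
\begin{equation}\label{eq:period}
|A\,\triangle\,(A+x)|\le2(mN-|A|)\le\frac{p-2}{p}\,N .
\end{equation}

\subsection*{Step 3: $T$ lies in a hyperplane}
For a character $\chi$ of $G$ put $\widehat A(\chi)=\sum_{a\in A}\chi(a)$. Since $A$ is sum-free, $\sum_\chi|\widehat A(\chi)|^2\widehat A(\chi)=0$. The trivial character contributes $|A|^3$ to this sum, and $\sum_{\chi\ne1}|\widehat A(\chi)|^2=|A|(pN-|A|)$ by Parseval's identity. Using $|A|>\frac{2p-1}6N$, we obtain a character $\chi\ne1$ with
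\begin{equation}\label{eq:fourier}
|\widehat A(\chi)|\ge\frac{|A|^2}{pN-|A|}>\frac{(2p-1)^2}{6(4p+1)}\,N>\frac{p-2}6\,N .
\end{equation}
Let $x\in T$. We have
\[
|1-\chi(x)|\,|\widehat A(\chi)|=\Bigl|\sum_{a\in A}\chi(a)-\sum_{a\in A+x}\chi(a)\Bigr|\le|A\,\triangle\,(A+x)|,
\]
so \eqref{eq:period} and \eqref{eq:fourier} give $|1-\chi(x)|<6/p$. Every $p$th root of unity $\zeta\ne1$ satisfies $|1-\zeta|\ge2\sin(\pi/p)\ge6/p$, by concavity of the sine on $[0,\pi/6]$. Hence $\chi(x)=1$. Thus $T$ lies in the hyperplane $V=\ker\chi$.

\subsection*{Step 4: conclusion}
Since $|T|>|V|/2$, the pigeonhole principle gives $T+T=V$. Hence
\[
A+A\supseteq(T+Iu)+(T+Iu)=V+(\F_p\setminus I)u .
\]
In particular $A$ is disjoint from $V$, so $u\notin V$. Taking complements gives $A\subseteq Iu+V$. \qed

\section{Proof of Theorem \ref{thm:5}}

From now on $G=\F_5^n$. We use two obvious facts about $\F_5$. First, a sum-free subset of $\F_5$ that contains $x$ lies in $\{\pm x\}$, since it avoids $0$, $2x$ and $x/2=-2x$. Second, a nonempty subset of $\F_5$ is either an interval (a set of consecutive residues) or a translate of $\{\pm1\}$ or of $\{0,\pm2\}$.

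\subsection{Reduction to symmetric sets}

\begin{lemma}\label{lem:sym}
If $A\subseteq G$ is sum-free and $|A|>\frac6{25}|G|$, then $A\cup(-A)$ is sum-free.
\end{lemma}

\begin{proof}
Otherwise $a+b+c=0$ for some $a,b,c\in A$. The vectors $a$ and $b$ are linearly independent, for otherwise $b,c\in\{\pm a\}$ and the sum is not $0$. Choose coordinates on their span $P$ so that $a=(1,1)$, $b=(-1,1)$ and $c=(0,-2)$. Put
\begin{align*}
R&=\{\pm a,\pm b,\pm c\}=\{(\pm1,\pm1),\,(0,\pm2)\},\\
H&=\{a,b,c\}-\{a,b,c\}=\{(0,0),\,(\pm2,0),\,(\pm1,\pm2)\},
\end{align*}
where all signs are independent. Thus $H=-H$ has seven points; it is a hexagon with its centre. By \emph{row $y$} of a set $B\subseteq P$ we mean $\{x:(x,y)\in B\}$. Row $0$ of $H+H$ is $\F_5$, rows $\pm1$ are $\{0,\pm2\}$, and rows $\pm2$ are $\{\pm1,\pm2\}$. Hence
\begin{equation}\label{eq:HH}
H+H=H-H=P\setminus R .
\end{equation}

\smallskip
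\noindent\emph{Claim. If $B\subseteq P$ has no difference in $R$ and $|B|\ge7$, then $B$ is a translate of $H$.}
\smallskip

Among any seven points of $P$, three are collinear. Otherwise each of the six lines through any one of them would contain exactly one other, and the horizontal lines would split the seven points into pairs. The differences of three collinear points fill a one-dimensional subspace, so three collinear points of $B$ cannot lie in direction $a$, $b$ or $c$. The other three directions are $a-b$, $b-c$ and $c-a$. Permuting $a,b,c$ changes neither $R$ nor $H$, so we may assume that the direction is $a-b=(2,0)$. After translating $B$, its row $0$ either contains $\{0,\pm1\}$ or equals $\{0,\pm2\}$. Note that rows $\pm2$ are disjoint from row $0$.

If row $0$ contains $\{0,\pm1\}$, then rows $\pm1$ are empty. If it has $k\ge3$ elements, then $7\le|B|\le k+2(5-k)$. So $k=3$, and rows $2$ and $-2$ both equal $\{\pm2\}$. This is impossible, because $(-2,-2)-(2,2)=a$.

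If row $0$ equals $\{0,\pm2\}$, then rows $\pm1$ lie in $\{0\}$ and rows $\pm2$ lie in $\{\pm1\}$. The point $(0,1)$ excludes both points $(\pm1,2)$. So rows $1$ and $2$ together hold at most two points, with equality only for the pair $(\pm1,2)$. The same reasoning applies to rows $-1$ and $-2$. Hence $B=H$, and the claim is proved.

\smallskip
For $t\in G$ let $B_t=(A-t)\cap P$. These sets have no difference in $R$, and their average size exceeds $6$. By the claim, $v+H\subseteq A$ for some $v\in G$. We show that
\[
|B_t|+|B_{t+v}|\le12\qquad\text{for all }t\in G,
\]
which contradicts the average. We may assume that one of the two sets has at least seven points, and so equals $z+H$ for some $z\in P$. As $A$ is disjoint from $A+(v+H)$ and from $A-(v+H)$, \eqref{eq:HH} shows that the other set lies in $z+R$. It is not all of $z+R$, because $a-(-b)=-c\in R$. So the two sets have at most $7+5$ points in total.
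\end{proof}

\subsection{The symmetric case}
We prove Theorem \ref{thm:5} by induction on $n$. The case $n=1$ is the first fact above, so let $n\ge2$. By Lemma \ref{lem:sym} we may assume that $A=-A$. Then $|A|$ is even, so $|A|\ge6q+2$, where $q=5^{n-2}$. As $0\notin A$, averaging gives a subspace $W$ of codimension $1$ with
\[
|A\cap W|\ge(6q+2)\,\frac{5q-1}{25q-1}>\frac{6q}5=\frac6{25}|W| .
\]
By induction, $A\cap W\subseteq\{\pm e\}+U$ for some subspace $U<W$ of size $q$ and some $e\in W\setminus U$. Choose $v\notin W$. For $z=(x,y)\in\F_5^2$ define
\[
A_z=A\cap(xe+yv+U),\qquad w(z)=5|A_z|/q\in[0,5].
\]
Then $w(-z)=w(z)$ and $\sum_zw(z)>30$.

\subsection*{Two rules}
Call the weights $w(z_1),w(z_2),w(z_3)$ \emph{linked} if $\pm z_1\pm z_2\pm z_3=0$ for some choice of signs. The $z_i$ need not be distinct. Linked weights $r,s,t$, taken in any order, obey the following rules.
\begin{itemize}
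\item[(R1)] If $r,s,t>0$, then $\lceil r\rceil+s+t\le6$.
\item[(R2)] If $r>0$, then $s+t\le5$.
\end{itemize}
To prove (R1), let $r,s,t$ be the weights of $z_1,z_2,z_3$. By symmetry we may assume that $z_1+z_2=z_3$. Then $A_{z_1}+A_{z_2}$ and $A_{z_3}$ are disjoint nonempty subsets of one coset of $U$. So the stabiliser $K$ of $A_{z_1}+A_{z_2}$ is a proper subgroup of $U$, and $|K|$ divides $q/5$. The number $|A_{z_1}+K|$ exceeds $(\lceil r\rceil-1)q/5$, and both are multiples of $|K|$. Kneser's theorem now gives
\[
q-|A_{z_3}|\ge|A_{z_1}+K|-|K|+|A_{z_2}|\ge(\lceil r\rceil-1)q/5+|A_{z_2}|,
\]
which is (R1). Rule (R2) follows from (R1) if $s,t>0$, and is trivial otherwise.

\subsection*{The two unknown rows}
Put $M=w(1,0)$, and for $x\in\F_5$ put $f_x=w(x,1)$ and $g_x=w(2x,2)$. By the choice of $W$ and $U$, we have $3<M\le5$, and $w(x,0)=0$ for $x\ne\pm1$. Hence
\begin{equation}\label{eq:total}
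M+\sum_xf_x+\sum_xg_x>15 .
\end{equation}
For all $x,d\in\F_5$, including $d=0$, the following triples are linked:
\[
(M,f_x,f_{x+1}),\qquad(M,g_x,g_{x+2}),\qquad(f_{x-d},f_{x+d},g_x),\qquad(g_{x-d},g_{x+d},f_x).
\]
Replacing $v$ by $2v$ swaps the two sums in \eqref{eq:total}, so we may assume that $\sum_xf_x>5$.

Let $S=\{x:f_x>0\}$, so that $|S|\ge2$. By (R1), $f_x+f_{x+1}\le2$ whenever $x,x+1\in S$. It follows that $S$ is not an interval. Indeed, an interval of size $2$, $3$ or $4$ is covered by at most two such pairs, which gives $\sum f_x\le4$. For $S=\F_5$, adding all five inequalities gives $\sum f_x\le5$. Adding a multiple of $e$ to $v$ translates $S$, so only two cases remain.

\subsection*{Case 1: $S=\{0,\pm2\}$}
The residues $2$ and $-2$ are consecutive, so (R1) gives
\[
M+f_2+f_{-2}\le6\qquad\text{and}\qquad f_2+f_{-2}\le2 .
\]
Hence $f_0>3$, and $g_0=0$ by (R2) for $(f_0,f_0,g_0)$. Next,
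\[
f_0+g_1+g_{-1}\le6 .
\]
This is (R1) if $g_1,g_{-1}>0$. Otherwise it follows from (R2) for $(f_0,f_2,g_1)$ or $(f_0,f_{-2},g_{-1})$. Finally,
\[
g_2+g_{-2}\le5/2 .
\]
This follows from (R1) for $(g_{-2},g_2,f_0)$ if $g_2,g_{-2}>0$. Otherwise it follows from (R2) for $(g_2,g_2,f_2)$ or $(g_{-2},g_{-2},f_{-2})$. So the left side of \eqref{eq:total} is at most $6+6+5/2$, a contradiction.

\subsection*{Case 2: $S=\{\pm1\}$}
Here $f_1+f_{-1}>5$. Replacing $e$ by $-e$ if necessary, we may assume that $f_1>5/2$. Then (R2) for $(f_{-1},f_1,g_0)$ and $(f_1,f_1,g_1)$ gives $g_0=g_1=0$. If $g_{-1}>0$, then (R2) for $(M,g_2,g_{-1})$, $(g_{-1},g_{-2},f_1)$ and $(g_{-1},g_{-1},f_{-1})$ gives
\[
M+g_2\le5,\qquad f_1+g_{-2}\le5,\qquad f_{-1}+g_{-1}\le5,
\]
contradicting \eqref{eq:total}. So $g_x=0$ unless $x=\pm2$, that is, unless $2x=\mp1$.

Thus $w(x,y)=0$ whenever $x\ne\pm1$ and $y\in\{0,1,2\}$, and by symmetry the same holds for all $y$. This says that $A\subseteq\{\pm e\}+\F_5v+U$, so $A$ is normal. \qed

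\end{document}
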